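\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tp}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dr}{\triangleright}
\newcommand{\si}{\sigma}
\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}{}[section]
\newtheorem{definition}{Definition}

\begin{document}
\title{On rigidity of solutions to the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the R-matrix of a finite dimensional module $V$ over an arbitrary complex
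quasitriangular Hopf algebra. A finite dimensional module over the $m$-th braided tensor
power of its reflection equation (RE) algebra gives representations of the braid groups
of a plane with $m$ punctures, one for each number of strands. We prove that all their
characters are integral over the character of the one-strand representation. In
particular, invertible RE matrices of a given size and a given characteristic polynomial
fall into finitely many classes with the same braid characters. No semisimplicity is
assumed. The proof shows that the strands decouple in a degenerating family, and that
the limiting spectral curve splits into components of degree at most $\dim V$.\\[12pt]
{\small \underline{Key words}: reflection equation, braid group, rigidity, harmonic bundle.\\
\underline{AMS classification codes}: 16T25, 17B37, 20F36, 53C07.}
\end{abstract}

\section{Introduction}
The reflection equation (RE)
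$$R_{21}K_1RK_2=K_2R_{21}K_1R$$
is the boundary companion of the Yang--Baxter equation. Donin, Kulish and Mudrov
\cite{DKM} studied it for an arbitrary quasitriangular Hopf algebra $\Ha$. They
constructed a universal solution with coefficients in the RE dual $\tilde\Ha^*$ and
derived a fusion procedure from it. They also described the braided tensor powers of
$\tilde\Ha^*$. A module $M$ over the $m$-th power gives $m$ matrices acting on $V\tp M$,
and these define an action on $V^{\tp n}\tp M$ of the braid group $B_n^m$ of a plane with
$m$ punctures. The same algebras underlie quantum character varieties, \cite{AS,BBJ}.

This general theory does not say how many solutions there are, or what distinguishes
them. The answers we know of are tied to particular R-matrices. Numerical solutions were
found in \cite{KSS}, and classified for $\mathcal U_q(gl(n))$ in \cite{Mu} and for
Temperley--Lieb R-matrices in \cite{AKR}. For Drinfeld--Jimbo quantum groups there is a
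theory based on coideal subalgebras, \cite{KSt,BW,BK}, and there are finiteness theorems
for the braided tensor powers, \cite{BFR1,BFR2}. For fusion categories one has Ocneanu
rigidity, \cite{ENO}, which relies on semisimplicity and on finiteness of the set of
simple objects.

In this paper we give an answer that holds for every $\Ha$ and every $V$. We compare
solutions by the characters of their braid group representations, as is done for
R-matrices in \cite{LPW,MR}. For one strand, $B_1^m$ is a free group. Its representation
is a point of a classical character variety, and this point can move in non-abelian
families. We prove that it carries all the continuous parameters:
\emph{the trace of every braid, on any number of strands, is integral over the ring
generated by the entries of $R^{\pm1}$ and the one-strand traces} (Theorem \ref{main}).
Thus the moduli space of RE systems with a given $R$ is finite over a subvariety of the
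classical one. For $m=1$ this says that an invertible RE matrix is determined by its
spectrum, up to finitely many classes. Its simple representations then depend on at most
$(\dim V)^2$ parameters, whatever their dimension. For $R=1$ the statement reduces to the
classical theory of trace invariants of matrices, \cite{Pr}. To our knowledge, nothing of
this kind was known for a general R-matrix.

The proof is analytic. Along a degenerating family of solutions we attach Higgs fields to
the braid representations, by the theorem of Jost--Zuo and Mochizuki \cite{JZ,Mo1}, and
rescale their eigenvalues. Godfard \cite{G} applied non-abelian Hodge theory to the braid
representations of fusion categories, with Ocneanu rigidity as an input; here rigidity is
the conclusion. The use of rescaled eigenvalues to describe degenerations is familiar
from \cite{KNPS}, and the passage to a degenerate curve in Subsection \ref{sGeneral} is
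in the spirit of \cite{LR}. The new step is a count of energy. The energy of one strand
moving among the others is bounded independently of their number. If two strands
interacted in the limit, a large random collection of strands would violate this bound.

The paper is organized as follows. Section \ref{sPrel} recalls RE systems, braid groups
and harmonic bundles. Section \ref{sDress} contains the algebraic estimates. In Section
\ref{sSpec} we study the spectral forms of the braid representations, and in Section
\ref{sDeg} their limits. The decoupling of strands is proved in Section \ref{sDec}.
Section \ref{sRig} contains the rigidity theorem and its corollaries. The proof of
Proposition \ref{energy} is given in the Appendix.

\section{Preliminaries}
\label{sPrel}
\begin{parag}
The ground field is $\C$. Let $V$ be a space of dimension $d$ and let
$R\in GL(V\tp V)$ solve the Yang--Baxter equation. Put $S=PR$, where $P$ is the flip.
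We call $R$ {\em closed} if its partial transpose $R^{t_2}$ is invertible. This is so
whenever $R=(\rho\tp\rho)(\Ru)$ for a representation $\rho$ of a quasitriangular Hopf
algebra with antipode $\gamma$. Indeed, the identity
$(\mathrm{id}\tp\Delta)(\Ru)=\Ru_{13}\Ru_{12}$ shows that the partial transpose of
$(\rho\tp\rho\gamma)(\Ru)$ is inverse to $R^{t_2}$. All R-matrices below are closed.
\end{parag}

\begin{parag}[RE systems]
Let $M$ be a space of finite dimension $\mu$.
\begin{definition}
An {\em RE system} of length $m$ is a collection $K^{\{1\}},\dots,K^{\{m\}}\in GL(V\tp M)$
satisfying, on $V\tp V\tp M$,
\begin{equation}
\label{RE}
\begin{array}{rcll}
R_{21}K^{\{k\}}_1RK^{\{k\}}_2&=&K^{\{k\}}_2R_{21}K^{\{k\}}_1R,&\\[3pt]
R^{-1}K^{\{k\}}_1RK^{\{l\}}_2&=&K^{\{l\}}_2R^{-1}K^{\{k\}}_1R,&\quad l<k.
\end{array}
\end{equation}
An RE system of length one is an {\em RE matrix}.
\end{definition}
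\noindent
These are the relations of the $m$-th braided tensor power of the RE algebra,
\cite[Section 6]{DKM}.

Put $\Sigma=\C\setminus\{w_1,\dots,w_m\}$ and let $X_n\subset\Sigma^n$ be the variety of
$n$-tuples of distinct points. The group $B_n^m=\pi_1(X_n/S_n)$ is generated by the
elementary braids $\si_1,\dots,\si_{n-1}$ and the loops $\tau_1,\dots,\tau_m$ of the last
strand around the punctures. An RE system defines a representation $\rho_n$ of $B_n^m$ on
$V^{\tp n}\tp M$, \cite[Subsection 6.3]{DKM}:
$$\rho_n(\si_i)=S_{i,i+1},\qquad \rho_n(\tau_k)=K_n^{\{k\}}.$$
We write $N_n=d^n\mu$ for its dimension. Two systems with the same $R$ and $M$ are
{\em equivalent} if their representations $\rho_n$ have equal characters for all $n$.
\end{parag}

\begin{parag}
\label{subgroups}
We use the following standard facts about these groups.

(i) The braids supported in a disc without punctures form the subgroup generated by the
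$\si_i$.

(ii) The braids supported outside a large circle form a copy of $B_n^1$, generated by the
$\si_i$ and $\tau=\tau_1\cdots\tau_m$. It acts through the RE matrix
$K=K^{\{1\}}\cdots K^{\{m\}}$.

(iii) Keeping the first strand fixed far away embeds $B_{n-1}^m$ in $B_n^m$. This
subgroup acts by $1\tp\rho_{n-1}$.

(iv) The loop of the first strand around all the other strands and all the punctures is
$L_n=\si_1\cdots\si_{n-1}\tau\si_{n-1}\cdots\si_1$. It commutes with $B_{n-1}^m$.

(v) The element $\Theta_n=(\si_1\cdots\si_{n-1}\tau)^n$ is central in $B_n^1$, and
$L_n=\Theta_n\Theta_{n-1}^{-1}$.
\end{parag}

\begin{parag}[Harmonic bundles]
\label{harmonic}
Let $X$ be a smooth connected quasi-projective variety and $\bar X=X\cup D$ a
compactification with normal crossings. A Hermitian metric on a flat bundle of rank $N$
splits the connection into a unitary connection and a term $\theta+\theta^*$, with
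$\theta$ of type $(1,0)$. The metric is {\em pluriharmonic} if $\theta$ is holomorphic and
$\theta\wedge\theta=0$. On a curve this means that the metric is an equivariant harmonic
map to the space of positive Hermitian forms. The operators $\theta(v)$ then commute, so
$$\det\bigl(p-\theta(v)\bigr)=\prod_{i=1}^N\bigl(p-\eta_i(v)\bigr)$$
for a multivalued $1$-form $\eta=\{\eta_1,\dots,\eta_N\}$. The metric is {\em tame} if the
$k$-th elementary symmetric function of the $\eta_i$ lies in the finite dimensional space
$H^0(\bar X,\mathrm{Sym}^k\Omega^1(\log D))$ for every $k$. It is {\em pure imaginary} if,
in addition, the residues of the $\eta_i$ are imaginary. We need three results.

(H1) A flat bundle on $X$ has a tame pure imaginary pluriharmonic metric if and only if
it is semisimple. The metric is unique up to a flat automorphism. The pull-back of such a
metric by a morphism of smooth quasi-projective varieties is again tame, pure imaginary
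and pluriharmonic, \cite{Mo1}.

(H2) Near a puncture of a curve, with local coordinate $e^{-s+i\varphi}$, such a metric
satisfies $|(\theta+\theta^*)(\partial_s)|=O(1/s)$. This is the pure imaginary case of
Simpson's main estimate, \cite[Theorem 1]{Si}; see also \cite{Mo1}.

(H3) If the eigenvalues of $\theta(\partial_x)$ for a harmonic metric are bounded by
$\Lambda$ on a disc, then $|\theta(\partial_x)|\le c\,(1+\Lambda)$ on a smaller concentric
disc. Here $c$ depends only on $N$ and the radii, \cite{Si}, \cite[Proposition 2.1]{Mo2}.

The {\em spectral form} of a representation of $\pi_1(X)$ is the form $\eta$ of its
semisimplification. By (H1) it depends only on the character, it is the union of the
spectral forms of the composition factors, and it commutes with pull-backs.
\end{parag}

\section{Dressing of RE matrices}
\label{sDress}
\begin{parag}
In this section $m=1$. We regard a space $X$ with an RE matrix $K^X$ as a module over the
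algebra generated by the entries of the matrix. Thus $X_0\subset X$ is a submodule if
$K^X$ preserves $V\tp X_0$. The {\em dressed} module $V\dr X$ is the space $V\tp X$ with
the RE matrix $R_{21}K_1^XR$, which is the image of $L_2$. Iterating, we obtain a module
$V^n\dr X$ whose RE matrix is the image of $L_{n+1}$. By \ref{subgroups}(iv), the group
$B_n^1$ acts on $V^n\dr X$ by module automorphisms.

The following proposition is the only place where closedness of $R$ is used.
\begin{propn}
\label{coeff}
Let $Y$ be a submodule of $V\dr X$, and let $X_0\subset X$ be the smallest subspace such
that $Y\subset V\tp X_0$. Then $X_0$ is a submodule of $X$, and $\dim X_0\le d\dim Y$.
\end{propn}
\begin{proof}
Let $\{e_j\}$ be a basis of $V$. The space $X_0$ is spanned by the components $x_j$ of the
vectors $y=\sum_je_j\tp x_j\in Y$, which gives the inequality. We have
$$K^X_1R\,(V\tp Y)\subset R_{21}^{-1}(V\tp Y)\subset V\tp V\tp X_0 .$$
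Write $R(e_i\tp e_j)=\sum R^{lk}_{ij}e_l\tp e_k$. Apply $K_1^XR$ to $e_i\tp y$ and take the
coefficient of $e_k$ in the second factor. We find that
$\sum_{l,j}R^{lk}_{ij}K^X(e_l\tp x_j)\in V\tp X_0$ for all $i,k$. The matrix of these
linear combinations is $R^{t_2}$. Hence $K^X(e_l\tp x_j)\in V\tp X_0$ for all $l,j$.
\end{proof}
\end{parag}

\begin{parag}
\begin{propn}
\label{jordan}
On every irreducible subquotient of $\rho_n$, the minimal polynomial of $L_n$ has degree
at most $d^2$.
\end{propn}
\begin{proof}
Put $X=V^{n-1}\dr M$, $T=V\dr X$, and let $\mathcal E$ be the endomorphism algebra of the
module $T$. The group $B_n^1$ maps to $\mathcal E$, and $L_n$ goes to $K^X$. If
$e\in\mathcal E$ is a primitive idempotent, then $eT$ contains a simple submodule $W$, so
$e\,\Hom(W,T)\ne0$. Therefore every simple $\mathcal E$-module is a subquotient of
$\Hom(W,T)$ for some simple $W$. The same is then true for every irreducible subquotient
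of $\rho_n$.

Take $f\in\Hom(W,T)$ and apply Proposition \ref{coeff} to $Y=f(W)$. We see that $f$ lies
in the subspace $\Hom(W,V\dr X_0)$, which is stable under $K^X$. By Schur's lemma this
subspace has dimension at most $d\dim X_0/\dim W\le d^2$. So each $f$ is annihilated by a
non-zero polynomial in $K^X$ of degree at most $d^2$. It remains to recall that the
minimal polynomial of an operator is the annihilator of a suitable vector.
\end{proof}
\noindent
The next statement is the determinant argument of Vafa, \cite{Va}.
\begin{propn}
\label{vafa}
If the eigenvalues of $S$ and $K$ have moduli in $[c^{-1},c]$, then those of $\rho_n(L_n)$
have moduli in $[c^{-2n^2},c^{2n^2}]$.
\end{propn}
\begin{proof}
On an irreducible subquotient of dimension $N$, the element $\Theta_n$ acts by a scalar
$\vartheta$. Taking determinants, we express $\vartheta^N$ as a product of $n^2N$
eigenvalues of $S$ and $K$. So $c^{-n^2}\le|\vartheta|\le c^{n^2}$. Now use
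\ref{subgroups}(v) and the fact that $\Theta_n$ commutes with $\Theta_{n-1}$.
\end{proof}
\end{parag}

\section{Spectral forms of the braid representations}
\label{sSpec}
\begin{parag}
\label{regular}
Let $m$ be arbitrary. Restrict $\rho_n$ to $\pi_1(X_n)$ and write its spectral form as
$\eta_i=\sum_jp_{ij}\,dz_j$, $i=1,\dots,N_n$. This form is $S_n$-invariant, because
$\rho_n$ is a representation of the whole group $B_n^m$. We single out the coordinate
$x=z_1$ and put
$$P_n(p;x,z_2,\dots,z_n)=\prod_i(p-p_{i1}).$$
The vector field $\partial_x$ is regular and tangent to the divisors $z_j=z_l$, $z_j=w_k$
and $z_j=\infty$, where $j,l\ge2$. By tameness and Hartogs' theorem, the coefficients of
$P_n$ are holomorphic on
\begin{equation}
\label{domain}
\{x\in\Sigma,\quad z_2,\dots,z_n\in\PP\setminus\{x\}\}.
\end{equation}
They are symmetric in $z_2,\dots,z_n$.
\end{parag}

\begin{parag}[Specialization]
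Let $a_1(t),\dots,a_r(t)$ be distinct rational maps to $\PP$. Let $Y$ be the complement of
their graphs in $\PP\times T$, where $T\subset\C^*$ is Zariski open, and put
$C=\PP\setminus\{a_1(0),\dots,a_r(0)\}$. A compact deformation retract of $C$ lies in the
fibre of $Y$ over every small $t>0$. So a representation $\pi$ of $\pi_1(Y)$ restricts to a
representation $\pi_0$ of $\pi_1(C)$.
\begin{propn}
\label{special}
As $t\to0$, the spectral form of $\pi$ on the fibre over $t$ tends to the spectral form of
$\pi_0$, locally uniformly on $C$.
\end{propn}
\begin{proof}
Blow up $\PP\times\PP$ until the boundary of $Y$ has normal crossings. The curve $C$ is an
open part of a boundary component $\bar C$, and a vector field along the fibres is tangent
to it. By tameness, the forms on the fibres have a limit $\eta^0$ on $C$.

At a puncture of $C$ choose coordinates $\xi_1,\xi_2$ in which the boundary is
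$\xi_1\xi_2=0$, the curve $\bar C$ is $\xi_2=0$, and $t=\xi_1^e\xi_2$. The logarithmic
field $\xi_1\partial_1-e\,\xi_2\partial_2$ is tangent to the fibres and restricts to
$\xi_1\partial_1$ on $\bar C$. At the origin, the values of the $\eta_i$ on
$\xi_1\partial_1$ and on $\xi_2\partial_2$ are imaginary. Hence $\eta^0$ has logarithmic
poles with imaginary residues.

By (H3), the Higgs fields on the fibres are bounded on compact subsets of $C$ as $t\to0$.
Identify the fibres of the bundle at a base point isometrically with $\C^N$. The metrics
become harmonic maps with locally bounded derivatives and bounded holonomy. A subsequence
converges smoothly to a harmonic metric on a flat bundle over $C$. This bundle has the
character of $\pi_0$, and the eigenvalues of its Higgs field are $\eta^0$. So the metric
is tame and pure imaginary, and (H1) identifies $\eta^0$ with the spectral form of $\pi_0$.
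\end{proof}
\noindent
Apply this to $z_{n+1}=1/t$, with $(z_1,\dots,z_n)$ running over an arbitrary line. In view
of \ref{subgroups}(iii) we obtain the following rule.

\smallskip
(S) As $z_{n+1}\to\infty$, the multiset of vectors $(p_{i1},\dots,p_{in})$ for
$\rho_{n+1}$ tends to $d$ copies of the corresponding multiset for $\rho_n$. In
particular, $P_{n+1}(p;x,z,\infty)=P_n(p;x,z)^d$.
\end{parag}

\begin{parag}[Energy]
Let $C\subset\C$ be the complement of a finite set, and fix generators of $\pi_1(C)$. Let
$\pi$ be a representation of $\pi_1(C)$ on a Hermitian space of dimension $N$, with
spectral form $\{p_i\,dx\}$. We write $dA$ for the area element.
\begin{propn}
\label{energy}
Suppose that the generators and their inverses act with norm at most $e^J$, $J\ge1$.
Suppose also that the eigenvalues of the loops around the punctures, including $\infty$,
have moduli in $[c^{-1},c]$.

{\rm(a)} For every compact $\Omega\subset C$,
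$$\int_\Omega\sum_i|p_i|^2\,dA\le A\,NJ^2+B .$$
Here $A$ depends only on $C$, the generators and $N$, while $B$ depends also on $c$ and
$\Omega$.

{\rm(b)} Let $C=\C^*\setminus\{z_2,\dots,z_n\}$, where the $z_j$ lie in the disc
$U=\{|x-1|<\frac12\}$. Take the base point $\frac12$, and let the generators be the circle
$|x|=\frac12$ and loops in $\bar U$. Suppose that the latter loops and their inverses act
with norm at most $c$. Suppose that the loops around $0$ and $\infty$ have minimal
polynomials of degree at most $r$. Then $A$ may be chosen to depend on $r$ alone.
\end{propn}
\begin{proof}
See Appendix.
\end{proof}
\end{parag}

\section{Degenerations}
\label{sDeg}
\begin{parag}
\label{limit}
Fix $V$, $M$, $m$, and Hermitian forms on $V$ and $M$.
\begin{definition}
A {\em degeneration} is a sequence of RE systems $(R_\nu,K_\nu^{\{1\}},\dots,K_\nu^{\{m\}})$
together with numbers $J_\nu\to\infty$, such that

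(D1) the matrices $R_\nu^{\pm1}$ are bounded;

(D2) the matrices $(K_\nu^{\{k\}})^{\pm1}$ have norm at most $e^{J_\nu}$;

(D3) the eigenvalues of $(K_\nu^{\{k\}})^{\pm1}$ and of
$(K_\nu^{\{1\}}\cdots K_\nu^{\{m\}})^{\pm1}$ are bounded.
\end{definition}
\noindent
Fix $z_2,\dots,z_n$ and let $x$ vary. The loops around the punctures of this fibre of $X_n$
are conjugate to $\si_1^2$, $\tau_k$ and $L_n^{-1}$. By Proposition \ref{vafa}, their
eigenvalues are bounded away from $0$ and $\infty$. So Proposition \ref{energy}(a) applies,
with $J$ a fixed multiple of $J_\nu$. The function $\sum_i|p_{i1}|^2$ is subharmonic in
$x$, hence $p_{i1}/J_\nu$ is bounded at every point of $X_n$. By symmetry, so is
$p_{ij}/J_\nu$.

The symmetric functions of the forms $\eta_i/J_\nu$ are therefore bounded in the finite
dimensional spaces of logarithmic differentials. We pass to a subsequence along which they
converge for all $n$. From now on $\eta_i$, $p_{ij}$ and $P_n$ denote these {\em rescaled
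limits}. The properties in Subsection \ref{regular} and the rule (S) pass to the limit. Put
$$\Phi_n(x;z_2,\dots,z_n)=\frac1{N_n}\sum_i|p_{i1}|^2 .$$
This function is continuous on the domain (\ref{domain}) and subharmonic in each variable.
By (S),
\begin{equation}
\label{stable}
\Phi_{n+1}(x;z,\infty)=\Phi_n(x;z).
\end{equation}
\end{parag}

\begin{parag}
\begin{propn}
\label{constant}
On every fibre of $X_n$, the limit forms $p_{i1}\,dx$ have zero residues. The integral
$\int_\C\Phi_n(x;z)\,dA(x)$ takes a constant finite value $e_n$ on a dense Zariski open set
of configurations $z$. It is at most $e_n$ for all $z\in(\PP)^{n-1}$.
\end{propn}
\begin{proof}
The constant $A$ in Proposition \ref{energy} does not depend on $\Omega$, and $B$ disappears
in the limit. So the integral is finite on every fibre. A square integrable form with
logarithmic poles has zero residues.

The $\eta_i$ become single-valued rational forms on a finite cover of $\bar X_n$. Their
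values on local logarithmic vector fields are integral over the local rings of $\bar X_n$.
Hence they are logarithmic forms on a smooth projective model of the cover, and so they
are closed, \cite[Corollaire 3.2.14]{De}. Over a dense Zariski open set of configurations
$z$, a Zariski open part of the cover is a topologically locally trivial family of smooth
curves. Since $\eta_i$ is closed, its periods on these curves are locally constant. Since
its residues vanish, it is holomorphic on the compactified curves. By Riemann's bilinear
relations, $\int\eta_i\wedge\bar\eta_i$ is determined by the periods. This proves the
constancy. The last assertion follows from Fatou's lemma.
\end{proof}
\end{parag}

\begin{parag}
The next proposition is the key step.
\begin{propn}
\label{criterion}
If $e=\sup_ne_n$ is finite, then $P_n(p;x,z)=P_1(p;x)^{d^{\,n-1}}$ for all $n$.
\end{propn}
\begin{proof}
Fix $n\ge2$ and put $b=n-1$. Choose a closed square $Q\subset\Sigma$ and cut it into
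squares of side $r$. Let $E$ be the union of the closed discs of radius $r/3$ with the same
centres. Let $\omega$ be the harmonic measure of the domain $\PP\setminus E$ at $\infty$.
Its support is the whole of $\partial E$. Let $Z_1,Z_2,\dots$ be independent random points
with law $\omega$. We claim that
\begin{equation}
\label{claim}
\int_E\ \max_{z\in(\partial E)^b}\Phi_n(x;z)\,dA(x)\le e .
\end{equation}

Fix $x$ in the interior of $E$, and write
$\Psi_k=\Phi_{kb+1}(x;Z_1,\dots,Z_{kb})$. Each $\Phi_a(x;\cdot)$ is subharmonic in every
variable near the closure of $\PP\setminus E$. By (\ref{stable}), averaging over some of
the $Z_j$ gives a value not less than that obtained by deleting them. Subharmonicity in $x$
and Proposition \ref{constant} give
$$\Psi_k\le\beta(x):=\frac{e}{\pi\,\dist(x,\partial E)^2}.$$
Let $f$ be a continuous probability density on $(\partial E)^b$ with respect to
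$\omega^b$. Divide $Z_1,\dots,Z_{kb}$ into $k$ blocks of length $b$, and let $F_k$ be the
mean of the values of $f$ on the blocks. By symmetry of $\Psi_k$, and by averaging over all
blocks but the first,
$$\E(\Psi_kF_k)=\E\bigl(\Psi_k\,f(Z_1,\dots,Z_b)\bigr)\ge\int\Phi_n(x;z)f(z)\,d\omega^b(z).$$
On the other hand, independence of the blocks gives
$$|\E(\Psi_kF_k)-\E\Psi_k|\le\beta(x)\,\E|F_k-1|\le\beta(x)\,k^{-1/2}\max f .$$
Since $f$ is arbitrary, $\liminf_k\E\Psi_k$ is at least the maximum in (\ref{claim}). The
integral of $\E\Psi_k$ over $x\in E$ is at most $e$ for each $k$. So (\ref{claim}) follows
from Fatou's lemma.

For $\delta>0$ consider the continuous function on $Q$
$$G_\delta(x)=\max\{\Phi_n(x;z):\ z_j\in\PP,\ |z_j-x|\ge\delta\ \mbox{for all } j\}.$$
Let $r\le\delta$, and let $x$ be interior to one of the discs of $E$. Apply the maximum
principle in each $z_j$ on the exterior of this disc. It shows that the integrand in
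(\ref{claim}) is at least $G_\delta(x)$. Letting $r\to0$ we obtain
$\frac\pi9\int_QG_\delta\,dA\le e$. Now let $\delta\to0$. By monotone convergence,
$\Phi_n(x;\cdot)$ is bounded on $(\PP\setminus\{x\})^b$ for almost all $x\in Q$.

For such $x$, the coefficients of $P_n$ are constant in $z$ by Liouville's theorem. By (S),
their value at $z=(\infty,\dots,\infty)$ is given by $P_1^{d^b}$. The identity extends to
all $x$ by analyticity.
\end{proof}
\end{parag}

\section{Decoupling of the strands}
\label{sDec}
\begin{parag}
\begin{thm}
\label{decoupling}
For every degeneration the rescaled limits have the following properties.

{\rm(a)} If $m=1$, then the forms $\eta_i$ vanish for all $n$.

{\rm(b)} For any $m$ and $n$, one has $P_n(p;x,z)=P_1(p;x)^{d^{\,n-1}}$.

{\rm(c)} Every irreducible component of the curve $P_1(p;x)=0$ has degree at most $d$ over
$\Sigma$.
\end{thm}
\noindent
Note that the total degree of this curve is $d\mu$, and $\mu$ is arbitrary. The proof
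occupies the rest of the section.
\end{parag}

\begin{parag}[One puncture]
Let $m=1$ and $w_1=0$. Choose a general configuration $z_2,\dots,z_n$ in the disc $U$, and
put the moving point at $\frac12$. We may take it to be the last strand. The circle
$|x|=\frac12$ then represents $\tau$. By \ref{subgroups}(i), the loops in $\bar U$ are fixed
words in the $\si_i$, so they have bounded norm by (D1).

Give each irreducible subquotient of $\rho_n$ the induced Hermitian form. On it, $\tau$ has
a minimal polynomial of degree at most $d\mu$. By Proposition \ref{jordan}, that of $L_n$
has degree at most $d^2$. Apply Proposition \ref{energy}(b) with $r=\max(d\mu,d^2)$, sum
over the composition factors, divide by $N_nJ_\nu^2$ and pass to the limit. We get
$e_n\le A$, where $A$ depends only on $d$ and $\mu$. So Proposition \ref{criterion}
applies.

A logarithmic $k$-differential on $\C^*$ is a multiple of $(dx/x)^k$. As the residues
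vanish, $P_1=p^{N_1}$. Hence $P_n=p^{N_n}$, that is, $p_{i1}=0$. By symmetry all $p_{ij}$
vanish, which proves (a).
\end{parag}

\begin{parag}[Several punctures]
\label{sGeneral}
By Proposition \ref{criterion}, to prove (b) it is enough to show that $e_n=e_1$. Choose
general non-zero numbers $c_2,\dots,c_n$ and put $z_j=c_j/t$. For small $t\ne0$ the integral
of $\Phi_n$ equals $e_n$. We compute its limit as $t\to0$. Write $N=N_n$, and let $a_k(x,t)$
be the coefficient of $p^{N-k}$ in $P_n$.

In the coordinate $\xi=tx$ the fibres tend to $\C^*\setminus\{c_2,\dots,c_n\}$. By
\ref{subgroups}(ii), the fundamental group of this curve acts through the RE matrix
$K^{\{1\}}\cdots K^{\{m\}}$. These matrices form a degeneration of length one, with $mJ_\nu$
in place of $J_\nu$. Proposition \ref{special} and part (a) show that the differentials
$a_k\,dx^k$, written in the coordinate $\xi$, vanish at $t=0$. We now consider three
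regions, with $\delta$ small and $\lambda$ large.

On $|x|\le\lambda$, the function $a_k$ is holomorphic in $t$ near $0$. It has poles of order
at most $k-1$ at the points $w_l$, because the residues vanish. Hence
$|p_{i1}|=O(|x-w_l|^{-1+1/N})$ uniformly in $t$. By (\ref{stable}) and dominated convergence,
this region contributes $\int_{|x|\le\lambda}\Phi_1\,dA$ in the limit.

On $|\xi|\ge\delta$, the differential $a_k\,dx^k$ is holomorphic in $t$, has poles of order
at most $k-1$ at the $c_j$ and at $\infty$, and vanishes at $t=0$. So the contribution of
this region tends to zero.

On the neck $\lambda\le|x|\le\delta/|t|$ use the coordinates $1/x$ and $\xi$. The field
$x\partial_x$ is logarithmic in them, so $x^ka_k$ is holomorphic on a fixed bidisc. It
vanishes on the axis $1/x=0$. Hence $|xp_{i1}|=O(|x|^{-1/N})$, and the neck contributes
$O(\lambda^{-2/N})$ uniformly in $t$.

Letting $t\to0$ and then $\lambda\to\infty$, we obtain $e_n=e_1$. This proves (b).
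\end{parag}

\begin{parag}[The degree]
Let $\Gamma$ be an irreducible component of the curve $P_1=0$, of degree $g$ over $\Sigma$.
Put $\alpha=1/(d\mu)$. By (b) and symmetry, for each $j$ the proportion of indices $i$ with
$(z_j,p_{ij})\in\Gamma$ is at least $\alpha$. So over each point of $X_n$ some $\eta_i$ has
at least $\alpha n$ coordinates on $\Gamma$.

Given $k$, take $n\ge k/\alpha$. The existence of a branch with a prescribed set of
coordinates on $\Gamma$ is a Zariski closed condition on $X_n$. By irreducibility and
symmetry, over every point some branch has its first $k$ coordinates on $\Gamma$. Send
$z_n,\dots,z_{k+1}$ to infinity in turn. By (S), over every point of $X_k$ some branch has
all its coordinates on $\Gamma$.

The variety $\Gamma^k$ is irreducible of dimension $k$. The union of the branches is
closed in $T^*X_k$ and meets $\Gamma^k$ in a set which maps onto $X_k$. So it contains the
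whole of $\Gamma^k$ over $X_k$. Counting points over a general configuration gives
$g^k\le d^k\mu$. As $k$ is arbitrary, $g\le d$. This proves (c).\qed
\end{parag}

\section{Rigidity of RE systems}
\label{sRig}
\begin{parag}
Fix $V$, $M$ and $m$. Let $\Zc$ be the reduced affine variety of all collections
$(R,K^{\{1\}},\dots,K^{\{m\}})$ consisting of a closed R-matrix and an RE system for it. Let
$\A_1\subset\C[\Zc]$ be the subalgebra generated by the entries of $R^{\pm1}$ and the traces
of all words in the matrices $(K^{\{k\}})^{\pm1}$ on $V\tp M$. It is finitely generated,
\cite{Pr}. For $m=1$, the traces may be replaced by the coefficients of the characteristic
polynomials of $K$ and $K^{-1}$. Let $\A$ be the algebra generated by $\A_1$ and all the
functions $\tr\,\rho_n(b)$, $n\ge1$, $b\in B_n^m$.

\begin{thm}[Rigidity]
\label{main}
Every function $\tr\,\rho_n(b)$ is integral over $\A_1$. The algebra $\A$ is a finitely
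generated $\A_1$-module.
\end{thm}
\begin{proof}
Suppose that $f=\tr\,\rho_n(b)$ is not integral over $\A_1$. Map $\Zc$ to $\C^l\times\PP$ by
generators of $\A_1$ and by $f$. The closure of the image meets $\C^l\times\{\infty\}$, for
otherwise it would be affine and proper over $\C^l$, hence finite over it. By curve
selection, there is a punctured disc in $\Zc$, meromorphic at $t=0$, along which $\A_1$
stays bounded and $f$ has a pole. Take $t_\nu\to0$ and $J_\nu=c\log(1/|t_\nu|)$ with $c$
large. This is a degeneration, and
\begin{equation}
\label{growth}
\log|f(t_\nu)|\ge J_\nu/c-O(1).
\end{equation}

The characters of $\rho_1$ are bounded along it. Choose a Hermitian form on the
semisimplification of $\rho_1$ which minimizes the sum of the squared Hilbert--Schmidt norms
of the operators $\tau_k^{\pm1}$. These minimal norms are bounded. Otherwise a normalized
subsequence would converge to a non-zero tuple of minimal norm in its conjugacy class, with
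all trace invariants equal to zero; but such a class has zero in its closure. We may thus
apply Proposition \ref{energy}(a) to the semisimplification of $\rho_1$ with bounded $J$.
It gives $P_1=p^{N_1}$. By Theorem \ref{decoupling}(b) and symmetry, the limit form on $X_n$
vanishes.

Thus, along a subsequence, the eigenvalues of the Higgs fields on $X_n$ are $o(J_\nu)$
locally uniformly. Applying (H3) to coordinate discs, we get $|\theta|=o(J_\nu)$ on compact
sets. Parallel transport along a loop has norm at most $\exp\int|\theta+\theta^*|$. Hence the
pure braid $b^{n!}$ has spectral radius at most $e^{o(J_\nu)}$, and so does $b$. This
contradicts (\ref{growth}).

The second assertion follows, since the integral closure of a finitely generated
$\C$-algebra in a reduced finitely generated $\C$-algebra is a finite module over it.
\end{proof}
\end{parag}

\begin{parag}
The variety $\mathrm{Spec}\,\A$ is the natural parameter space for RE systems up to
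equivalence. A fibre of the map $\mathrm{Spec}\,\A\to\mathrm{Spec}\,\A_1$ has no more points
than the module $\A$ has generators. This gives the first corollary.
\begin{corollary}
\label{finite}
For every closed $R$, the RE systems with a given character of $\rho_1$ form finitely many
equivalence classes. So do the RE matrices on $V\tp M$ with a given characteristic
polynomial. The number of classes is bounded in terms of $d$, $\mu$ and $m$.
\end{corollary}
\begin{corollary}
Let $m=1$ and fix a closed $R$. The RE matrices for which $M$ is a simple module form a set of
dimension at most $d^2$ in $\mathrm{Spec}\,\A$. For numerical RE matrices the bound is $d$.
\end{corollary}
\begin{proof}
An eigenspace $Y$ of $K$ is a submodule of $V\dr M$. If $M$ is simple, then
$\dim M\le d\dim Y$ by Proposition \ref{coeff}. So $K$ has at most $d^2$ distinct
eigenvalues, and at most $d$ if $M=\C$. Now use Theorem \ref{main}.
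\end{proof}
\noindent
We turn to the fusion procedure. Let $V$ be a module over a quasitriangular Hopf algebra
$\Ha$, and let $\tilde\Ha^*$ be built on the matrix coefficients of finite dimensional
$\Ha$-modules. Through the universal K-matrix of \cite{DKM}, a module $M$ over the $m$-th
braided tensor power of $\tilde\Ha^*$ defines matrices satisfying (\ref{RE}) in every finite
dimensional representation of $\Ha$.
\begin{corollary}
Let $W$ be a subquotient of a tensor power of $V$. Consider the modules $M$ whose matrices in
$V$ are invertible and have a given character of $\rho_1$. Their RE systems in $W$ form
finitely many equivalence classes.
\end{corollary}
\begin{proof}
The fusion rule $(\Delta\tp\mathrm{id})(\K)=\Ru^{-1}\K_1\Ru\K_2$ expresses the matrices in
$V^{\tp k}$ as images under $\rho_k$ of fixed braids. By Corollary \ref{finite}, there are
finitely many possibilities for the character of the free group on $V^{\tp k}\tp M$, and
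hence on its subquotient $W\tp M$. Apply Corollary \ref{finite} to $W$.
\end{proof}
\noindent
Theorem \ref{decoupling}(c) can reduce the number of one-strand traces that are needed. The
simplest instance is an analog of the Fricke--Vogt theorem on pairs of $2\times2$ matrices,
valid for coefficient spaces of any dimension.
\begin{corollary}
Let $d=m=2$. Then $\A$ is integral over the algebra generated by the entries of $R^{\pm1}$
and the coefficients of the characteristic polynomials of $K^{\{1\}}$, $K^{\{2\}}$,
$K^{\{1\}}K^{\{2\}}$ and their inverses.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem \ref{main} with this algebra in place of $\A_1$. Only the equality
$P_1=p^{N_1}$ needs a new argument. Each monic irreducible factor of $P_1$ has degree at most
two, and the residues of its roots vanish. So its coefficients are a holomorphic $1$-form on
$\PP$ and a quadratic differential with at most three simple poles. Both are zero.
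\end{proof}
\end{parag}

\section{Concluding remarks}
Theorem \ref{main} is not a property of the individual groups $B_n^m$. The quotient of
$B_2^1$ by its centre is the free product $\mathbb Z*\mathbb Z/2$. It has families of
irreducible representations in which the spectra of $\si_1$ and $\tau$ stay fixed while the
character varies. The theorem says that such families never arise from RE matrices for a
fixed $R$. Even for braids on two strands, the proof uses all the groups $B_n^1$ at once.

Invertibility of $K$ cannot be dropped. Let $V=V_1\oplus\C e$ and let $g\in GL(V_1)$ be
non-scalar. Define $S$ to be the flip, except that $S(v\tp e)=e\tp gv$ for $v\in V_1$. Then
$R=PS$ is a closed R-matrix, and $K=H\oplus0$ solves the RE for every $H\in\End(V_1)$. The
trace of $SK_2S$ equals $\dim V_1\cdot\tr H+\tr(Hg)$, which is not constant on the conjugacy
class of a non-scalar $H$.

Our results concern characters. They do not say that equivalent solutions are conjugate, and
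they give no explicit bound for the number of classes. They are also relative to $R$: the
entries of $R$ belong to $\A_1$, and nothing is claimed about the moduli of R-matrices
themselves.

\section{Appendix: proof of Proposition \ref{energy}}
\begin{parag}
We compare the harmonic metric with an explicit one, following the method of \cite{JZ,Mo1}
and keeping track of the constants. Replace $\pi$ by the sum of its composition factors with
their induced Hermitian forms. This preserves all the hypotheses.

Give the space of positive Hermitian forms the metric $\tr(h^{-1}dh)^2$. It has non-positive
curvature, so the distance between two geodesics is convex. Let $u$ be the harmonic metric,
viewed as an equivariant map to this space. By Schur's inequality, $\sum_i|p_i|^2$ is at most
an absolute constant times $|du|^2$. For $g\in GL_N$ with eigenvalues $\lambda_i$ put
$\ell(g)=2(\sum_i\log^2|\lambda_i|)^{1/2}$. For every form $h$,
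\begin{equation}
\label{displ}
\ell(g)\le\dist(h,gh)\le2\sqrt N\,\log\max\bigl(\|g\|_h,\|g^{-1}\|_h\bigr).
\end{equation}
We decompose $C$ into a compact core and cylinders $\{s\ge0\}$ with coordinates $(s,\varphi)$
as in (H2). On a cylinder with monodromy $g$, we call
$\int\bigl(|dv|^2-\ell(g)^2/4\pi^2\bigr)\,ds\,d\varphi$ the {\em excess} of an equivariant map
$v$. By (\ref{displ}), the integral over each circle is non-negative.
\end{parag}

\begin{parag}
\label{cusp}
Suppose that $\|g^{\pm1}\|_{h_0}\le e^{J'}$ with $J'\ge1$, and that the minimal polynomial of
$g$ is $\prod_{j=1}^{r'}(g-\kappa_j)$ with $r'\le r$. The kernels of the partial products form
a flag. In the $h_0$-orthogonal splitting of this flag, $g$ and $g^{-1}$ are block upper
triangular with scalar diagonal blocks. Let $h_s$ be obtained from $h_0$ by multiplying the
norm on the $j$-th block by $e^{j\psi(s)}$, where
$$\psi(s)=J'\min(s,1)+2\log(1+s).$$
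Then $|\dot h_s|\le2r\sqrt N\,\psi'(s)$, and the off-diagonal blocks of $g^{\pm1}$ have
$h_s$-norm at most $e^{J'-\psi(s)}$.

For $s\le1$ this gives $\|g^{\pm1}\|_{h_s}\le re^{J'}$. For $s\ge1$ the off-diagonal blocks
have norm at most $(1+s)^{-2}$, and therefore
$$\dist(h_s,gh_s)^2-\ell(g)^2\le B'(1+s)^{-2},$$
with $B'$ depending only on $N$ and $c$.

Define $v(s,\varphi)$, $0\le\varphi\le2\pi$, to be the geodesic from $h_s$ to $gh_s$, and extend
it equivariantly. Then $|\partial_\varphi v|=\dist(h_s,gh_s)/2\pi$, and
$|\partial_sv|\le|\dot h_s|$ by convexity. So $|\partial_sv|=O(1/s)$, and the excess of $v$ is at
most $A_rNJ'^2+B''$. Here $A_r$ depends only on $r$, and $B''$ only on $N$ and $c$.
\end{parag}

\begin{parag}
Cut the core into triangles so that each boundary circle is a single closed edge. Join each
vertex to the base point by a fixed path, and let $v$ at the vertex be the given Hermitian form
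transported along this path. Extend $v$ to the edges by geodesics and to the triangles by
geodesic cones. Each edge corresponds to a fixed word in the generators. If these words and
their inverses have norm at most $e^{J'}$, then by (\ref{displ}) and convexity the Lipschitz
constant of $v$ is at most $\sqrt NJ'$ times a constant depending only on the triangles. Extend
$v$ to the cylinders as in \ref{cusp}.

In case (a) we have $r\le N$, and $J'$ is a fixed multiple of $J$. In case (b), let $\partial U$
be an edge, and use one fixed decomposition of the surface
$\{\frac14\le|x|\le2\}\setminus U$ for all $n$. On this surface and on the cylinders at $0$ and
$\infty$, the number $J'$ is at most an absolute constant times $J$, plus a constant independent
of $J$. Inside $U$, including the cylinders at the $z_j$, it is bounded independently of $J$. In
both cases we obtain
\begin{equation}
\label{test}
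\int_{\rm core}|dv|^2+\sum\mbox{excess}(v)\le A\,NJ^2+B,
\end{equation}
with constants of the required kind.
\end{parag}

\begin{parag}
Let $\chi$ be equal to $1$ on the core and for $s\le T$, linear in $s$ on $[T,2T]$, and zero for
$s\ge2T$. Let $\zeta$ be the initial velocity of the geodesic from $u$ to $v$. The energy density
is convex along geodesic homotopies, so
$|dv|^2-|du|^2\ge2\langle du,\nabla\zeta\rangle$. Multiply by $\chi$ and integrate by parts, using
that $u$ is harmonic:
$$\int\chi\,\bigl(|du|^2-|dv|^2\bigr)\le2\int|\nabla\chi|\,|\partial_su|\,\dist(u,v).$$
By (H2) and \ref{cusp}, both $|\partial_su|$ and $|\partial_sv|$ are $O(1/s)$. Hence
$\dist(u,v)=O(\log s)$, and the right-hand side is $O(\log T/T)$.

Subtract $\ell(g)^2/4\pi^2$ from both energy densities on each cylinder and let $T\to\infty$. We
find that (\ref{test}) holds with $u$ in place of $v$. If $\Omega$ lies in the region $s\le T_0$,
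then $\int_\Omega|du|^2$ exceeds the left-hand side of that inequality by at most
$T_0\sum\ell(g)^2/2\pi$. This quantity is bounded in terms of $C$, $N$, $c$ and $\Omega$, and may
be included in $B$.\qed
\end{parag}

\end{document}
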